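\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sd}{\mathbin{\triangle}}
\begin{document}

\title{\textbf{The pure states of the Ising model on a halfplane, up to the critical temperature}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the nearest-neighbor Ising ferromagnet on a halfplane at any temperature $0<T<T_c$. For the Dobrushin boundary condition we prove that there is exactly one pure Gibbs state for each interface angle $\theta\in[-\pi/2,\pi/2]$, and that there are no others. Abraham, Newman and Shlosman obtained this for small $T$ and conjectured it for all $T<T_c$. We then allow an arbitrary bounded boundary field. Every pure state other than the maximal and the minimal one is still determined by the angle and the orientation of a single interface, and we give a necessary and sufficient condition for an angle $|\theta|<\pi/2$ to occur. For a field which is constant on each half of the boundary we list all the pure states; the angles fill the interval between the two Young contact angles.
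\end{abstract}

\section{Introduction}

The equilibrium behavior of a lattice system is encoded in its infinite-volume Gibbs states, each of which is a unique mixture of extremal, or pure, states \cite{G}. A complete list of the pure states is known for few models. The classical example is the Ising ferromagnet on $\Z^2$, where Aizenman \cite{A} and Higuchi \cite{H}, building on work of Russo \cite{R}, showed that the plus and minus states are the only ones. Other proofs are in \cite{GH,CV}, and the Potts model is treated in \cite{CDIV}.

A boundary changes the picture, because it can hold one end of an interface. Abraham, Newman and Shlosman \cite{ANS} studied the right halfplane with plus spins on the upper half of the boundary and minus spins on the lower half. Using cluster expansions, they showed that at low enough temperature the pure states are parametrized by the asymptotic angle $\theta\in[-\pi/2,\pi/2]$ of the interface. For general $T<T_c$ they obtained at least one state for each angle from an exact calculation. They conjectured that the low temperature list remains complete. The diffusive behavior of a single interface along a wall has since been established for all $T<T_c$ \cite{IOVW}, but to our knowledge the classification has remained open.

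In this paper we prove the conjecture. We also show that the strip states used in \cite{ANS} converge, that the pure states depend continuously on $\theta$, and that $\theta$ can be read off from the mean of one spin.

We then replace the Dobrushin condition by an arbitrary bounded boundary field, with no assumption of sign or regularity. A pure state with an interface is again determined by the angle and the orientation of that interface. A given angle $|\theta|<\pi/2$ occurs if and only if certain sums built from wall free energies stay bounded. As consequences, a periodic field gives at most two pure states, and a field with a single jump gives a completely described family. For a general field we have no existence criterion at the two angles $\pm\pi/2$.

Several ideas come from earlier work. Our contour bounds are versions of the random-line inequalities of Pfister and Velenik \cite{PV}. Coquille and Velenik \cite{CV} combined such bounds with the sharp triangle inequality to control contours under arbitrary boundary conditions, and summing angular errors over scales is Newman's argument for geodesics \cite{N}. The comparison of two independent copies follows \cite{A,vdB,GH}. To get uniqueness we squeeze a ratio of partition functions between its values at neighboring angles. This is modeled on the theory of Busemann functions for directed polymers; see \cite{JR,JRS}. For wall free energies and wetting in a constant field see \cite{Ab,FP,PV}.

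Section~\ref{definition} defines the model, and Section~\ref{theorems} states the results for the Dobrushin boundary condition. Section~\ref{contours} contains the estimates on contours, and Section~\ref{dobrushin} completes the Dobrushin case. The results for other boundary fields are stated in Section~\ref{theorems2} and proved in Sections~\ref{general} and~\ref{twofield}.

\section{Definition of the model}\label{definition}

The spins live on the halfplane $H$ and on its wall $W$,
\[
H=\{(s,t)\in(\Z+\tfrac12)^2:s>0\},\qquad W=\{x_t=(-\tfrac12,t):t\in\Z+\tfrac12\}.
\]
The formal Hamiltonian is
\[
-\sum_{x,y\text{ n.n.}}\sigma_x\sigma_y-\sum_t h_t\,\sigma_{x_t},
\]
where $h$ is a bounded real sequence. \emph{Throughout, $\beta=T^{-1}$ is any fixed number in $(\beta_c,\infty)$.} A probability measure on $\{\pm1\}^{H\cup W}$ is \emph{Gibbs in $D$} if it satisfies the DLR equations for the finite subsets of $D$. The Gibbs states of the \emph{model with boundary field $h$} are the measures which are Gibbs in $H\cup W$.

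For $u\in\Z$ let $\eta^u_t=\operatorname{sign}(t-u)$. The Gibbs states of the \emph{Dobrushin model} are the measures which are Gibbs in $H$ and have $\sigma=\eta^0$ on $W$. Let $\sigma^\theta_x=+1$ if $\arg x\ge\theta$ and $\sigma^\theta_x=-1$ otherwise. We write $\mu^\theta_N$ for the Gibbs state of the strip $\{0<s<N\}$ with boundary condition $\eta^0$ on the left and $\sigma^\theta$ on the right.

Stochastic domination is denoted by $\preceq$. Each model has a maximal state $\mu^{\max}$ and a minimal state $\mu^{\min}$. They are pure, and are the limits of finite-volume states with plus, resp.\ minus, spins far away. Pure states are those with trivial tail. By \emph{finite energy} we mean that any prescribed values of $k$ non-frozen spins have conditional probability at least $c^k$, given the other spins.

\medskip\noindent\textbf{Contours.}
The edges of $\Z^2$ which separate opposite spins form contours, once we agree that at every vertex the north edge is \emph{paired} with the west edge and the south edge with the east edge, and split vertices of degree four accordingly. Paths and clusters of sites always refer to the triangular lattice obtained by adding the diagonals parallel to $(1,1)$. The contours are then disjoint simple curves which bound the clusters of constant sign. A site \emph{borders} a contour if it is an endpoint of an edge of the triangular lattice crossed by that contour. The bordering sites form a plus path on one side and a minus path on the other, and the presence of the contour depends only on their spins.

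A contour which passes between $x_{u-1/2}$ and $x_{u+1/2}$ stops there; we say that it has an \emph{end} at $\hat u=(0,u)$. An \emph{arc} is a contour with two ends. A \emph{ray} is a one-sided infinite part of a contour; it has \emph{angle} $\theta$ if $\arg y\to\theta$ along it. A configuration \emph{has an interface} if it has exactly one infinite contour $\gamma$, and $\gamma$ has an end $\hat u$. We call $u=u(\gamma)$ the \emph{contact height}. The interface divides the sites into those above it and those below it. It is \emph{upright} if it is bordered by plus spins from above, and \emph{inverted} otherwise.

\medskip\noindent\textbf{Surface tension.}
For a finite subgraph $G$ of $\Z^2$ and a set $A$ of vertices put
\[
Z_G(A)=\sum_{F:\,\partial F=A}e^{-2\beta|F|},\qquad g_G(A)=\frac{Z_G(A)}{Z_G(\varnothing)}.
\]
Here $F$ runs over sets of edges of $G$, and $\partial F$ is the set of vertices of odd degree in $F$. We write $A\sd u$ for $A\sd\{u\}$ and $g_G(u,v)$ for $g_G(\{u\}\sd v)$. By duality, $g_G(A)$ is a correlation function of the free Ising model on $G$ at the inverse temperature $\beta^*<\beta_c$ given by $\tanh\beta^*=e^{-2\beta}$. By the Griffiths inequalities it increases with $G$, and
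\begin{equation}\label{gks}
Z_G(A\sd u\sd v)\ge g_G(u,v)\,Z_G(A).
\end{equation}
The surface tension $\tau$, in units of $T$, is the decay rate of $g=g_{\Z^2}$. Let $|\cdot|$ be the maximum norm and $\|\cdot\|$ the Euclidean norm. We use the following facts, from \cite[Theorems A and B and Section 1]{CIV}. The function $\tau$ is a norm, it is the support function of a convex body with analytic boundary of positive curvature, and
\begin{gather}
c(1+|x|)^{-1/2}e^{-\tau(x)}\le g(0,x)\le e^{-\tau(x)},\label{oz}\\
\tau(x)+\tau(y)-\tau(x+y)\ge c\,(\|x\|+\|y\|-\|x+y\|).\label{sti}
\end{gather}
In particular, with $\tau_0=\tau(0,1)$, the function
\[
p(\theta)=(\partial_2\tau)(\cos\theta,\sin\theta)
\]
is an increasing homeomorphism from $[-\pi/2,\pi/2]$ onto $[-\tau_0,\tau_0]$. It is the function $\nu(\theta)$ of \cite[Section 7]{ANS}, but we will not need its explicit form.

\section{Main theorems for the Dobrushin boundary condition}\label{theorems}

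\begin{theorem}\label{t1}
Let $0<T<T_c$. For every $\theta\in[-\pi/2,\pi/2]$ the Dobrushin model has exactly one pure state $\mu^\theta$ with an interface of angle $\theta$, and it has no other pure states. Every Gibbs state equals $\int\mu^\theta\,m(d\theta)$ for a unique probability measure $m$ on $[-\pi/2,\pi/2]$.
\end{theorem}

\begin{theorem}\label{t2}
The map $\theta\mapsto\mu^\theta$ is weakly continuous and stochastically decreasing, from $\mu^{\max}$ to $\mu^{\min}$, and
\begin{equation}\label{magn}
\mu^\theta\bigl(\sigma_{(1/2,1/2)}\bigr)=\frac{\cosh2\beta-e^{p(\theta)}}{\sinh2\beta}.
\end{equation}
Let $x=(s,t)$ move so that $s\to\infty$ and $\liminf\arg x>\theta$ (resp., $\limsup\arg x<\theta$). Then $\mu^\theta$, seen from $x$, converges to the plus (resp., minus) state of the full plane.
\end{theorem}

\begin{theorem}\label{t3}
If $\theta_N\to\theta$ in $[-\pi/2,\pi/2]$, then $\mu_N^{\theta_N}\to\mu^\theta$ weakly.
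\end{theorem}

\section{Contours in a halfplane}\label{contours}

Let $\Lambda_n=\{(s,t)\in H:s<n,\ |t|<n\}$, and let $G_n$ be the subgraph of $\Z^2$ induced by $[0,n]\times[-n,n]$. Consider a measure which is Gibbs in $\Lambda_n$, and condition on the spins outside $\Lambda_n$. The set $F$ of contour edges in $G_n$ then has law $e^{-2\beta|F|}/Z_{G_n}(A)$ on $\{\partial F=A\}$, where $A$ is the set of points at which the boundary condition changes sign. Our estimates are uniform in $A$, and hence in the boundary field.

\begin{lemma}\label{lower}
For $n\ge2$ and all $u,v\in G_n$,
\[
g_{G_n}(u,v)\ge\exp\{-\tau(v-u)-C\sqrt n\log n\}.
\]
\end{lemma}

\begin{proof}
We may take $n$ large. Let $\ell=\lceil\sqrt n\rceil$ and $|x-y|\le\ell$, and let $Q$ be the square of radius $M\ell$ centered at $x$. Switch on continuously the couplings on the edges $zz'$ leaving $Q$. The Lebowitz inequality \cite{L} bounds the derivative of the two-point function and gives
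\[
g(x,y)-g_Q(x,y)\le\beta^*\sum_{zz'}\bigl[g(x,z)g(z',y)+g(x,z')g(z,y)\bigr].
\]
By (\ref{oz}), the right side is at most $g(x,y)/2$ if the constant $M$ is large. Thus $g_Q(x,y)\ge c\ell^{-1/2}e^{-\tau(y-x)}$.

Move $u,v$ by $O(\ell)$ to points $u',v'$ at distance at least $(M+1)\ell$ from the boundary of $G_n$. By (\ref{gks}) this costs a factor $e^{-O(\ell)}$. Divide $[u',v']$ into $O(\sqrt n)$ steps of length at most $\ell/2$, round the division points to the lattice, and apply (\ref{gks}) again. The values of $\tau$ on the steps add up to $\tau(v-u)+O(\sqrt n)$, and each step contributes a prefactor $c\ell^{-1/2}$.
\end{proof}

A path $\lambda\subset F$ without repeated edges is a \emph{piece} of the edge set $F$ if any two consecutive edges of $\lambda$ are either paired, or are the only edges of $F$ at their common vertex. A part of a contour lying in $G_n$ is a piece of the set of contour edges in $G_n$. We write $u\to v$ if some piece goes from $u$ to $v$, and $u\to y\to v$ if some such piece visits $y$. By $Z_G(A;E)$ we denote the sum $Z_G(A)$ restricted to the event $E$.

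\begin{lemma}\label{pieces}
For $y\ne u,v$,
\begin{align}
Z_G(A;u\to y)&\le8\,e^{-\tau(y-u)}\,Z_G(A\sd u\sd y),\label{one}\\
Z_G(A;u\to y\to v)&\le64\,e^{-\tau(y-u)-\tau(v-y)}\,Z_G(A\sd u\sd v).\label{two}
\end{align}
\end{lemma}

\begin{proof}
Let $\lambda$ run over the possible pieces from $u$ to $y$. Let $[\lambda]$ consist of the edges of $\lambda$ and of all edges of $G$ at the vertices where $\lambda$ makes an unpaired step. Then $\lambda$ is a piece of $F$ if and only if $F\cap[\lambda]=\lambda$. A given $F$ has at most $8$ pieces from $u$ to $y$, since the first edge determines the continuation and $y$ is reached at most twice. Therefore
\[
\sum_\lambda e^{-2\beta|\lambda|}Z_{G\setminus[\lambda]}(\varnothing)\le8Z_G(\{u,y\})\le8e^{-\tau(y-u)}Z_G(\varnothing).
\]
Since $g_{G\setminus[\lambda]}(B)\le g_G(B)$, it follows that for every $B$
\begin{equation}\label{sum}
\sum_\lambda e^{-2\beta|\lambda|}Z_{G\setminus[\lambda]}(B)\le8e^{-\tau(y-u)}Z_G(B).
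\end{equation}
Taking $B=A\sd u\sd y$ gives (\ref{one}). If a piece of $F$ begins with $\lambda$, the rest of it is a piece of $F\setminus\lambda$. So the left side of (\ref{two}) is at most
\[
\sum_\lambda e^{-2\beta|\lambda|}Z_{G\setminus[\lambda]}(A\sd u\sd y;\,y\to v).
\]
Apply (\ref{one}) in $G\setminus[\lambda]$, and then (\ref{sum}) with $B=A\sd u\sd v$.
\end{proof}

\begin{proposition}\label{straight}
There are constants $n_0,c,C$, depending only on $\beta$, and events $\Gamma_n\subset\Gamma_{n+1}$, $n\ge n_0$, such that $\nu(\Gamma_n)\ge1-Ce^{-cn^{3/5}}$ for every $\nu$ which is Gibbs in $H$, and on $\Gamma_n$ the following holds.
\begin{itemize}
\item[(a)] If a part of a contour joins $u\in G_n$ to $v$, each of its vertices $y$ lies within $C\max(n,|y|)^{4/5}$ of the segment $[u,v]$.
\item[(b)] A ray starting at $u\in G_n$ has an angle $\theta$. It obeys the same bound, with the halfline from $u$ at angle $\theta$ in place of $[u,v]$.
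\item[(c)] Unless an arc has one end above height $n$ and the other below $-n$, it is contained, together with the sites it encloses, in
\[
\Pi_n=\{(s,t):s\le C\max(n,|t|)^{4/5}\}.
\]
\end{itemize}
If $\nu$ is only Gibbs in $\Lambda_N$, $N\ge n$, then (a) holds with the same probability bound for the parts of contours lying in $G_N$.
\end{proposition}

\begin{proof}
Let $u,y,v\in G_m$, with $y$ at distance more than $m^{4/5}$ from $[u,v]$. By (\ref{sti}), $\tau(y-u)+\tau(v-y)-\tau(v-u)\ge cm^{3/5}$. By (\ref{two}), (\ref{gks}) and Lemma~\ref{lower}, under any boundary condition the probability of $u\to y\to v$ in $G_m$ is at most
\[
64\,\frac{e^{-\tau(y-u)-\tau(v-y)}}{g_{G_m}(u,v)}\le64\,e^{-cm^{3/5}+C\sqrt m\log m}.
\]
Let $\Gamma_n$ be the event that, for all $m\ge n$, every part of a contour lying in $G_m$ stays within $m^{4/5}$ of its chord. A union bound gives the probability estimate. For parts lying in $G_N$ only the values $m\le N$ are needed.

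Assume $\Gamma_n$. A part with both endpoints in $G_m$, $m\ge n$, lies in $G_{2m}$. Indeed, otherwise the smallest $G_{m'}$ containing it has $m'>2m$, and it has a point at distance at least $m'/2$ from its chord. Hence such a part stays within $(2m)^{4/5}$ of its chord.

(a) Put $m=\max(n,|y|)$. If $|v|\le4m$ we are done. Otherwise let $J\ge2$ be the largest integer with $2^Jm<|v|$. For $2\le j\le J$ let $y_j$ be the first vertex after $y$ with $|y_j|=2^jm$, and let $y_{J+1}=v$. Then $y$ is within $(8m)^{4/5}$ of $[u,y_2]$, and $y_j$ is within $(2^{j+2}m)^{4/5}$ of $[u,y_{j+1}]$. So the angle between $y_j-u$ and $y_{j+1}-u$ is $O((2^jm)^{-1/5})$. Summing over $j$, the angle between $y_2-u$ and $v-u$ is $O(m^{-1/5})$. As $|y-u|\le2m$ and $|v-u|\ge3m$, this gives (a).

(b) Let $v\to\infty$ along the ray through a subsequence on which $\arg(v-u)$ converges. By (a) the ray obeys the bound for the limiting halfline, and so it has that angle.

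(c) Let $u$ be the end nearer to the origin. Every point $y'$ of the chord satisfies $\max(n,|u|)\le\max(n,|y'|)$. Apply (a) with $\max(n,|u|)$ in place of $n$. For each point $y=(s,t)$ of the arc we get a $y'$ on the chord with $|y-y'|\le C\max(n,|y|,|y'|)^{4/5}$. Since $|y|,|y'|\le|t|+|y-y'|$ and $s\le|y-y'|$, we have $y\in\Pi_n$, after enlarging $C$. An enclosed site has a point of the arc to its right in the same row, so it also lies in $\Pi_n$.
\end{proof}

Given two configurations $\sigma,\sigma'$, a \emph{$(+,-)$ path} is a path of sites on which $\sigma=+1$ and $\sigma'=-1$. A single site counts as a path.

\begin{lemma}\label{compare}
Let $\nu,\nu'$ be Gibbs in $D$, with the same fields in $D$, and let $\sigma,\sigma'$ be independent samples from them. Let $f$ be an increasing function of the spins in a finite set $B$. Let $\mathcal N$ be the event that all $(+,-)$ paths starting in $B$ are finite and contained in $D$. Then
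\[
\mathbb E[f(\sigma);\mathcal N]\le\mathbb E[f(\sigma');\mathcal N].
\]
In particular, if $0\le f\le1$ then $\nu(f)\le\nu'(f)+\Pr(\mathcal N^c)$. If $f\ge0$ and $\{\sigma'\in E\}\subset\mathcal N$, then
\begin{equation}\label{shield}
\nu'(f)\ge\nu'(E)\,\nu(f).
\end{equation}
\end{lemma}

\begin{proof}
Fix a finite $\Lambda\subset D$. Let $\mathcal C$ be the union of the $(+,-)$ paths which contain a site outside $\Lambda$. Let $U$ be the set of sites of $\Lambda$ which are neither in $\mathcal C$ nor adjacent to it. The sets $U$ and $\mathcal C$ are determined by the spins outside $U$. We have $\sigma\le\sigma'$ on the outer boundary of $U$, and, if $B\cap\mathcal C=\varnothing$, also on $B\setminus U$. Condition on $U$ and on the spins outside it. Monotonicity in the boundary condition gives the inequality with $\{B\cap\mathcal C=\varnothing\}$ in place of $\mathcal N$. These events increase to $\mathcal N$ as $\Lambda\uparrow D$.
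\end{proof}

\begin{lemma}\label{rigid}
If $\mu\preceq\mu'$ are Gibbs states of the same model and $\mu(\sigma_x)=\mu'(\sigma_x)$ at one non-frozen site $x$, then $\mu=\mu'$.
\end{lemma}

\begin{proof}
Couple the states so that $\sigma\le\sigma'$. By the DLR equation, $\mu(\sigma_x)$ is the mean of a strictly increasing function of the sum of the spins at the nearest neighbors of $x$. Hence $\sigma=\sigma'$ a.s.\ at those neighbors. Now iterate.
\end{proof}

\begin{proposition}\label{single}
Let $\nu$ be Gibbs in $H$. Almost surely:
\begin{itemize}
\item[(a)] every infinite cluster contains infinitely many sites of $W$;
\item[(b)] either there is no infinite contour, or there is an interface, and it has an angle;
\item[(c)] if there is no interface, all infinite clusters have the same sign; if there is an upright interface, every infinite plus path lies above it and every infinite minus path lies below it.
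\end{itemize}
\end{proposition}

\begin{proof}
(a) This is Russo's argument. Let $\nu_M$ be the state in $\Lambda_M$ with minus spins on $W$ and plus spins on $H\setminus\Lambda_M$. By \cite[Lemma 4.2]{GH}, $\lim_M\nu_M$ has a.s.\ no infinite plus cluster, even when both diagonals are allowed. Under $\nu$, reveal the spins outside $\Lambda_M$, the plus clusters meeting $W$, and the neighbors of these clusters. The conditional law of the other spins is dominated by $\nu_M$. So, for $M$ large, the probability that the plus cluster of $x$ avoids $W$ and reaches distance $k$ is at most the $\nu_M$-probability that it reaches distance $k$. Letting $M\to\infty$ and then $k\to\infty$, we see that every infinite plus cluster meets $W$. The same holds for minus clusters. If an infinite cluster met $W$ in a finite set, then giving the opposite sign to a large box $\Lambda_k$ would leave an infinite cluster avoiding $W$. Finite energy excludes this.

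(b) Suppose that two disjoint rays exist, and choose $k$ so that both meet $[-1,k]\times[-k,k]$. Outside this box, the region between their final portions contains no site of $W$. It contains an infinite path of constant sign, which borders one of the rays. Giving the opposite sign to all of $\Lambda_{k+1}$ produces an infinite cluster avoiding $W$. By (a) and finite energy, two disjoint rays have probability zero. This rules out both a doubly infinite contour and two infinite contours. The angle exists by Proposition~\ref{straight}(b).

(c) Two distinct infinite clusters are separated by a contour, which must be infinite, and so is the interface.
\end{proof}

The presence of an interface, its orientation and its angle can be read off from any ray. They are therefore a.s.\ constant in a pure state. Suppose that $\sigma,\sigma'$ have upright interfaces with angles $\theta>\theta'$. Only finitely many sites lie above the first interface and below the second, so by (c)
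\begin{equation}\label{nopath}
\text{there is no infinite $(+,-)$ path.}
\end{equation}
By Lemma~\ref{compare}, pure states $\mu,\mu'$ of one model, with upright interfaces of angles $\theta,\theta'$, thus satisfy
\begin{equation}\label{order}
\theta>\theta'\quad\Longrightarrow\quad\mu\preceq\mu'.
\end{equation}

\section{Dobrushin case}\label{dobrushin}

In the Dobrushin model the contour with an end at the origin has no second end. So every pure state has an upright interface with some angle.

\medskip
\begin{proof}[Proof of Theorems~\ref{t1} and~\ref{t2}]
\emph{Step 1: every angle $|\theta|<\pi/2$ occurs.} Take the state in $\Lambda_N$ with $\eta^0$ on $W$ and $\sigma^\theta$ on $H\setminus\Lambda_N$. The contour from the origin leaves $G_N$ at bounded distance from the halfline of angle $\theta$. By Proposition~\ref{straight}(a), with probability at least $1-Ce^{-cn^{3/5}}$ each of its vertices $y$ up to that exit is within $C\max(n,|y|)^{4/5}$ of the halfline. For any fixed number of initial steps this is a local event, so the bound passes to limit points as $N\to\infty$. Such a limit is a Gibbs state whose interface a.s.\ has angle $\theta$. Let $\mu^\theta$ be one of its pure components with this angle.

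\emph{Step 2: moving the junction.} For a Gibbs state $\mu$ and $v\in\Z$ put
\[
X_v=\exp\Bigl\{\beta\sum_t(\eta^v_t-\eta^0_t)\,\sigma_{(1/2,t)}\Bigr\},\qquad f_\mu(v)=\mu(X_v),
\]
and
\[
r(\mu)=f_\mu(1)=\cosh2\beta-\sinh2\beta\cdot\mu(\sigma_{(1/2,1/2)}).
\]
On $H$, the measure $X_v\mu/f_\mu(v)$ is a Gibbs state for the boundary condition $\eta^v$. Translating it by $-\hat v$ gives a state $S^v\mu$ of the Dobrushin model. The density $X_v$ is local and positive. Hence $S^v$ preserves purity and the angle, and it fixes $\mu^{\max}$ and $\mu^{\min}$. From the definitions,
\begin{equation}\label{cocycle}
f_\mu(v+1)/f_\mu(v)=r(S^v\mu).
\end{equation}

\emph{Step 3: growth of $f_\mu$.} Let $\mu$ be pure with angle $\theta$. We claim that, as $v\to\pm\infty$,
\begin{equation}\label{growth}
p(\theta)\,v-o(|v|)\le\log f_\mu(v)\le\tau_0|v|+o(|v|).
\end{equation}
Put $n=\lceil|v|^{3/2}\rceil$, so that $v=o(n)$ and $\sqrt n\log n=o(|v|)$. Given the spins outside $\Lambda_n$, the mean of $X_v$ is $Z_{G_n}(A\sd0\sd\hat v)/Z_{G_n}(A)$. By (\ref{gks}) this is at most $1/g_{G_n}(0,\hat v)$, and Lemma~\ref{lower} gives the upper bound. For $z\in G_n$ with $|z|=n$, (\ref{gks}) and (\ref{one}) give
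\[
Z_{G_n}(A\sd0\sd\hat v)\ge g_{G_n}(\hat v,z)\,Z_{G_n}(A\sd0\sd z)\ge\tfrac18\,g_{G_n}(\hat v,z)\,e^{\tau(z)}Z_{G_n}(A;0\to z).
\]
Divide by $Z_{G_n}(A)$, average over the outside spins and use Lemma~\ref{lower}:
\[
f_\mu(v)\ge\mu(0\to z\text{ in }G_n)\,\exp\{\tau(z)-\tau(z-\hat v)-o(|v|)\}.
\]
The first vertex of the interface with norm $n$ has $O(n)$ possible positions, and its argument tends to $\theta$ a.s. So we can choose $z=z(v)$ such that $\arg z\to\theta$ and the probability above is at least $c/n$. The function $\partial_2\tau$ is continuous away from $0$ and homogeneous of degree zero. Thus $\tau(z)-\tau(z-\hat v)=p(\theta)v+o(|v|)$, which proves (\ref{growth}).

\emph{Step 4: the angle determines $r$.} Use the lower bound in (\ref{growth}) for both signs of $v$. With (\ref{cocycle}) it gives
\[
\inf_v r(S^v\mu^\theta)\le e^{p(\theta)}\le\sup_v r(S^v\mu^\theta),\qquad|\theta|<\pi/2.
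\]
Let $\mu$ be any pure state with angle $\theta$, where $-\pi/2<\theta_1<\theta<\theta_2<\pi/2$. By (\ref{order}), $S^v\mu^{\theta_2}\preceq\mu\preceq S^v\mu^{\theta_1}$ for \emph{every} $v$. Since $r$ is decreasing in the state,
\[
e^{p(\theta_1)}\le\sup_v r(S^v\mu^{\theta_1})\le r(\mu)\le\inf_v r(S^v\mu^{\theta_2})\le e^{p(\theta_2)}.
\]
By the continuity of $p$, we get $r(\mu)=e^{p(\theta)}$.

\emph{Step 5: the angle determines the state.} By (\ref{order}) the family $\mu^\theta$ is decreasing. At each $|\theta|<\pi/2$ it has one-sided limits $\mu^{\theta+}\preceq\mu^{\theta-}$, which are Gibbs states. Both have $r=e^{p(\theta)}$, so they coincide by Lemma~\ref{rigid}. Every pure state of angle $\theta$ lies between them. This gives uniqueness and continuity at $\theta$.

The limit $\mu'=\lim_{\theta\uparrow\pi/2}\mu^\theta$ dominates $\mu^{\min}$, so $r(\mu^{\min})\ge r(\mu')=e^{\tau_0}$. On the other hand, $f_{\mu^{\min}}(v)=r(\mu^{\min})^v$ by (\ref{cocycle}), so (\ref{growth}) gives $r(\mu^{\min})\le e^{\tau_0}$. Hence $\mu'=\mu^{\min}$ by Lemma~\ref{rigid}. By (\ref{order}), a pure state of angle $\pi/2$ is dominated by $\mu'$, and so equals $\mu^{\min}$. A pure state of smaller angle has $r<e^{\tau_0}$, so $\mu^{\min}$ does have angle $\pi/2$. The angle $-\pi/2$ is symmetric.

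We have proved (\ref{magn}), and that $\theta\mapsto\mu^\theta$ is a homeomorphism from $[-\pi/2,\pi/2]$ onto the set of pure states. The integral representation is now the extremal decomposition \cite[Theorem 7.26]{G}.

\emph{Step 6: the phases.} Let $s\to\infty$ with $\liminf\arg x>\theta$, and let $B$ be a finite set of lattice vectors. With probability tending to one, $x+B$ lies above the interface. There all minus clusters are finite and avoid $W$. Apply Lemma~\ref{compare} with $D=H$, with $\nu'=\mu^\theta$, and with $\nu$ the plus state of the full plane. It shows that every limit point of $\mu^\theta$ seen from $x$ dominates the plus state. Such a limit is a full-plane Gibbs state, so it is the plus state. The other case is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Let $\theta'<\theta$. Apply Lemma~\ref{compare} in the strip, with $\nu=\mu_N^{\theta_N}$, $\nu'=\mu^{\theta'}$ and a fixed finite $B$. A $(+,-)$ path cannot meet $W$. It cannot go to infinity inside the strip, because by finite energy $\sigma$ has rows of minus spins arbitrarily far up and down. If it reaches the right boundary, then a minus path of $\sigma'$ joins $B$ to a site $x$ with $|x|>N$ and $\arg x\ge\theta_N$. The probability of this tends to zero by Proposition~\ref{single}(c).

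So every limit point of $\mu_N^{\theta_N}$ is dominated by $\mu^{\theta'}$, and by continuity by $\mu^\theta$. For $\theta=-\pi/2$ the last conclusion is automatic. The opposite domination is symmetric.
\end{proof}

\section{Main theorems valid for all boundary fields}\label{theorems2}

For integers $u\le v$ let $I(u,v)=\{x_t:u<t<v\}$. For such an interval $I$ put $h(I)=\sum_{x_t\in I}h_t$ and
\[
Z_n^\pm(I)=\sum_\sigma\exp\Bigl\{\beta\sum_{x,y\text{ n.n.}}(\sigma_x\sigma_y-1)+\beta\sum_{x_t\in I}h_t\sigma_{x_t}\Bigr\},
\]
the sum being over the configurations equal to $\pm1$ outside $\Lambda_n\cup I$. The corresponding measures converge monotonically to limits $\rho_I^\pm$. Define
\begin{equation}\label{phi}
\Phi^\pm(I)=\lim_{n\to\infty}\log\frac{Z_n^\pm(I)}{Z_n^\pm(\varnothing)}=\pm\beta h(I)-\log\rho_I^\pm(\sigma\equiv\pm1\text{ on }I).
\end{equation}
Up to sign, these are the free energies of the stretch $I$ of the wall in contact with the two phases. Put $V=\Phi^+-\Phi^-$ and
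\begin{gather*}
F_L(u)=\Phi^-(I(-L,u))+\Phi^+(I(u,L)),\\
\Delta_+=\liminf_{u\to\infty}\frac{V(I(0,u))}u,\qquad\Delta_-=\limsup_{u\to\infty}\frac{V(I(-u,0))}u.
\end{gather*}

\begin{theorem}\label{t4}
Let $0<T<T_c$, and let $h$ be any bounded boundary field.
\begin{itemize}
\item[(a)] Every pure state other than $\mu^{\max}$ and $\mu^{\min}$ has an interface. For each $\theta\in[-\pi/2,\pi/2]$, at most one pure state has an upright interface of angle $\theta$, and at most one has an inverted interface of angle $\theta$.
\item[(b)] For $|\theta|<\pi/2$, a pure state with an upright interface of angle $\theta$ exists if and only if
\begin{equation}\label{crit}
\sup_{L\ge1}\ \sum_{u=-L}^{L}\exp\{p(\theta)u+F_L(u)-F_L(0)\}<\infty.
\end{equation}
For an inverted interface, replace $h$ by $-h$.
\item[(c)] Condition (\ref{crit}) holds if $\Delta_-<p(\theta)<\Delta_+$. It fails if $p(\theta)<\Delta_-$ or $p(\theta)>\Delta_+$.
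\end{itemize}
\end{theorem}

\begin{corollary}\label{periodic}
If $h$ is periodic, every Gibbs state is a mixture of $\mu^{\max}$ and $\mu^{\min}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{t4}(a), a pure state with an interface would be invariant under translation by a period. So would the law of its contact height, which is impossible.
\end{proof}

For a constant field $a$ the limits $\varphi^\pm(a)=\lim_{|I|\to\infty}\Phi^\pm(I)/|I|$ exist, and $\Delta(a)=\varphi^+(a)-\varphi^-(a)$ lies in $[-\tau_0,\tau_0]$; see Section~\ref{twofield}. The Young equation $p(\theta_a)=\Delta(a)$ defines the contact angle $\theta_a$, measured from the normal to the wall.

\begin{theorem}\label{t5}
Let $0<T<T_c$. Let $h_t=a$ for $t>0$ and $h_t=b$ for $t<0$, where $a>b$ are real. Then $\theta_b\le\theta_a$. If $\theta_b=\theta_a$, the Gibbs state is unique. Otherwise the pure states are exactly $\mu^{\max}$, $\mu^{\min}$, and one state with an upright interface of angle $\theta$ for each $\theta\in(\theta_b,\theta_a)$. The latter states tend to $\mu^{\max}$ as $\theta\downarrow\theta_b$ and to $\mu^{\min}$ as $\theta\uparrow\theta_a$.
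\end{theorem}

The case $a<b$ follows by reflection, and $a=b$ is covered by Corollary~\ref{periodic}.

\section{General field case}\label{general}

Constants may now depend on $\sup|h_t|$. Under $\rho_I^+$ the number of sign changes along $W$ is even, so there is no interface. By Proposition~\ref{single}(c), all minus clusters are then finite. We will also use that a finite cluster meeting $W$ is enclosed by an arc, namely its outer boundary.

\begin{lemma}\label{additive}
For adjacent intervals $I,J$,
\[
0\le\Phi^\pm(I\cup J)-\Phi^\pm(I)-\Phi^\pm(J)\le C|I|^{4/5}.
\]
\end{lemma}

\begin{proof}
Take the plus sign, and let $f$ be the indicator that $\sigma\equiv+1$ on $I$. By (\ref{phi}), the quantity to be bounded is $\log[\rho_I^+(f)/\rho^+_{I\cup J}(f)]$. It is nonnegative by the FKG inequality.

For the upper bound we may assume that $I,J$ are nonempty and meet at height $0$. Choose $n$ with $|I|\le n\le C|I|$ and $\rho^+_{I\cup J}(\Gamma_n)\ge1/2$. On $\Gamma_n$ the minus clusters meeting $W$ lie in $\Pi_n$, by Proposition~\ref{straight}(c). Consider the row through the site of $J$ adjacent to $I$, and set its $O(n^{4/5})$ spins in $\Pi_n$ to $+1$. Then no minus path joins $I$ to $J$. By finite energy, the absence of such a path has probability at least $e^{-C|I|^{4/5}}$. Now apply (\ref{shield}) with $\nu=\rho_I^+$, $\nu'=\rho^+_{I\cup J}$ and $D=H\cup I$.
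\end{proof}

We approximate the field $h$ by unfreezing a finite part $W_L=I(-L,L)$ of the Dobrushin wall. For $\eta$ equal to $\eta^0$ outside $W_L$, let
\begin{multline*}
\nu_L^\theta(\sigma|_W=\eta,\ d\sigma|_H)=\frac1{\Xi_L}\exp\Bigl\{\beta\sum_{|t|<L}h_t\eta_t+\beta\sum_t(\eta_t\eta_{t+1}-\eta^0_t\eta^0_{t+1})\\
+\beta\sum_t(\eta_t-\eta_t^0)\sigma_{(1/2,t)}\Bigr\}\,\mu^\theta(d\sigma|_H),
\end{multline*}
where $\Xi_L$ is the normalization. This measure is Gibbs in $H\cup W_L$. It has an upright interface of angle $\theta$, with $|u(\gamma)|\le L$. By Theorem~\ref{t2} it is continuous in $\theta$, and for $\theta=\mp\pi/2$ it is the limit of the states in $\Lambda_M\cup W_L$ with spins $\pm1$ on $H\setminus\Lambda_M$.

\begin{lemma}\label{approx}
Let $\mu$ be a pure state for the field $h$ with an upright interface of angle $\theta\in[-\pi/2,\pi/2]$. Let $\varepsilon_L(B)$ be the $\mu$-probability that $B$ is joined by a plus path to $\{x_t:t<-L\}$ or by a minus path to $\{x_t:t>L\}$. If $f$ is a monotone function of the spins in a finite set $B$ and $0\le f\le1$, then
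\[
|\nu_L^\theta(f)-\mu(f)|\le\varepsilon_L(B).
\]
\end{lemma}

\begin{proof}
We may take $f$ increasing. Suppose $\theta>-\pi/2$, and let $\theta'<\theta$. Apply Lemma~\ref{compare} with $\nu=\mu$, $\nu'=\nu_L^{\theta'}$ and $D=H\cup W_L$. By (\ref{nopath}) no $(+,-)$ path is infinite. A $(+,-)$ path can leave $D$ only at a site where $\sigma'=-1$, that is, at some $x_t$ with $t<-L$. Thus $\mu(f)\le\nu_L^{\theta'}(f)+\varepsilon_L(B)$. The error term does not depend on $\theta'$, so we may let $\theta'\uparrow\theta$.

If $\theta=-\pi/2$, take $D=\Lambda_M\cup W_L$, take for $\nu'$ the finite-volume state with plus spins on $H\setminus\Lambda_M$, and let $M\to\infty$. The opposite inequality is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}(a)]
Let $\mu$ be pure and have no interface. By Proposition~\ref{single}(c) and tail triviality, infinite clusters of one sign, say minus, are a.s.\ absent. Then Lemma~\ref{compare} gives $\mu^{\max}\preceq\mu$, so $\mu=\mu^{\max}$.

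Let $\mu$ have an upright interface of angle $\theta$. Each plus cluster contains only finitely many $x_t$ with $t<0$, and each minus cluster only finitely many with $t>0$. Hence $\varepsilon_L(B)\to0$ for finite $B$, and Lemma~\ref{approx} gives
\begin{equation}\label{limit}
\mu=\lim_{L\to\infty}\nu_L^\theta.
\end{equation}
So $\mu$ is determined by $\theta$. For inverted interfaces, reverse all spins and the field.
\end{proof}

Now fix $|\theta|<\pi/2$ and write $p=p(\theta)$. Choose $\delta>0$ with $|\theta|+\delta<\pi/2$, and put
\[
K_R=\{y:|y|\le R\ \text{ or }\ |\arg y-\theta|\le\delta\}.
\]
Note that $K_R\cap\Pi_n$ contains only finitely many sites.

\begin{lemma}\label{contact}
There is $c>0$, depending only on $\beta$, $\theta$ and $\sup|h_t|$, such that for all $|u|\le L$
\[
c\,e^{pu+F_L(u)}\le\Xi_L\,\nu_L^\theta\bigl(u(\gamma)=u\bigr)\le e^{pu+F_L(u)}.
\]
\end{lemma}

\begin{proof}
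Put $I^+=I(u,L)$, $I^-=I(-L,u)$ and $\pi^\pm=\rho^\pm_{I^\pm}(\sigma\equiv\pm1\text{ on }I^\pm)$. Let $E$ be the event $\{\sigma|_W=\eta^u\}$, which implies $u(\gamma)=u$. By Theorem~\ref{t1}, every $S^v$ fixes $\mu^\theta$. Hence, given $E$, the law of $\sigma$ is the translate of $\mu^\theta$ by $\hat u$, and $f_{\mu^\theta}(u)=e^{pu}$ by (\ref{cocycle}). With (\ref{phi}) this gives the exact formula
\begin{equation}\label{exact}
\Xi_L\,\nu_L^\theta(E)=e^{pu+\beta h(I^+)-\beta h(I^-)}=\pi^+\pi^-\,e^{pu+F_L(u)}.
\end{equation}

Condition on an interface $\gamma$ with $u(\gamma)=u$. Let $D^+$ and $D^-$ be the sets of sites of $H\cup W_L$ which lie above, resp.\ below, $\gamma$ and do not border it. The presence of $\gamma$ depends only on the bordering spins, so the conditional law is Gibbs in $D^+\cup D^-$. The set $D^+$ is surrounded by plus spins and contains no infinite minus cluster. By Lemma~\ref{compare}, the law on $D^+$, even given the spins in $D^-$, is the maximal state $\rho^+_\gamma$ of $D^+$ with plus spins outside. The symmetric statement holds for $D^-$. Thus
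\[
\nu_L^\theta(E\mid\gamma)=\pi_\gamma^+\pi_\gamma^-,\qquad\text{where }\pi_\gamma^\pm=\rho_\gamma^\pm(\sigma\equiv\pm1\text{ on }I^\pm).
\]
The FKG inequality gives $\pi^\pm_\gamma\ge\pi^\pm$. Together with (\ref{exact}), this proves the upper bound.

Call $\gamma$ \emph{good} if its bordering sites lie in $\hat u+K_R$. Choose $R$, depending only on $\beta$ and $\theta$, so that $\nu_L^\theta(\gamma\text{ good}\mid E)\ge1/2$. Under $\rho^+_{I^+}$ all ends of arcs are at heights at least $u$. By Proposition~\ref{straight}(c), translated by $\hat u$, there is a fixed $n$ such that with probability at least $1/2$ all minus clusters meeting $I^+$ lie in $\hat u+\Pi_n$. Set the boundedly many spins in $\hat u+(K_R\cap\Pi_n)$ to $+1$. By finite energy, with $\rho^+_{I^+}$-probability at least $c_1>0$ no minus path joins $I^+$ to $\hat u+K_R$.

If $\gamma$ is good, then on this event all minus paths from $I^+$ are finite and stay in $D^+$. So (\ref{shield}), with $\nu=\rho_\gamma^+$ and $\nu'=\rho^+_{I^+}$, gives $\pi^+\ge c_1\pi_\gamma^+$. In the same way $\pi^-\ge c_1\pi^-_\gamma$. Therefore
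\[
\tfrac12\,\nu_L^\theta(E)\le\nu_L^\theta(E,\ \gamma\text{ good})\le c_1^{-2}\,\pi^+\pi^-\,\nu_L^\theta\bigl(u(\gamma)=u\bigr),
\]
and (\ref{exact}) gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}(b) and (c)]
By Lemma~\ref{additive}, uniformly in $L\ge u\ge0$,
\begin{equation}\label{FV}
\begin{aligned}
F_L(u)-F_L(0)&=-V(I(0,u))+O(u^{4/5}),\\
F_L(-u)-F_L(0)&=V(I(-u,0))+O(u^{4/5}).
\end{aligned}
\end{equation}
If $\Delta_-<p<\Delta_+$, the terms in (\ref{crit}) are thus at most $Ce^{-c|u|}$. If $p>\Delta_+$ or $p<\Delta_-$, they are unbounded. This proves (c).

Suppose that (\ref{crit}) holds. By Lemma~\ref{contact}, $\nu_L^\theta(u(\gamma)=0)\ge2c_2>0$ for all $L$. Consider the event that an infinite contour starts at the origin, is bordered by plus spins from above, and has each of its vertices $y$ within $C\max(n,|y|)^{4/5}$ of the halfline of angle $\theta$. By Proposition~\ref{straight}(b), for a large fixed $n$ it has $\nu_L^\theta$-probability at least $c_2$ for all $L$. The event is closed, so the bound holds for any limit point of $\nu_L^\theta$. Such a limit is a Gibbs state for $h$, and one of its pure components has an upright interface of angle $\theta$.

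Conversely, let $\mu$ be such a pure state. Choose $R$ so that with $\mu$-probability at least $0.9$ all sites bordering the interface lie in $K_R$. No arc has ends on both sides of the contact point. So by Proposition~\ref{straight}(c), a.s.\ all finite clusters meeting $W$ lie in one set $\Pi_n$, and only finitely many of them meet $K_R$. With Proposition~\ref{single}(c) this gives $\varepsilon_L(K_R)\to0$.

Take $L$ so large that $\varepsilon_L(K_R)\le0.1$. Apply Lemma~\ref{approx} to the event that a plus path in $K_R$ joins $W$ to $\{|y|>k\}$, and let $k\to\infty$. With $\nu_L^\theta$-probability at least $0.8$, an infinite plus path starts in $W\cap K_R$, and then $u(\gamma)\le R$. Minus paths give $u(\gamma)\ge-R$ with probability at least $0.8$. Hence $\nu_L^\theta(|u(\gamma)|\le R)\ge0.6$. By Lemma~\ref{contact}, the sum in (\ref{crit}) is at most a constant times its part with $|u|\le R$. That part is bounded in $L$ by (\ref{FV}).
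\end{proof}

\section{Two-field case}\label{twofield}

Write $\Phi_a^\pm(k)$ for $\Phi^\pm(I)$ when $|I|=k$ and the field on $I$ equals $a$. This sequence is $O(k)$ by finite energy and superadditive by Lemma~\ref{additive}, so $\varphi^\pm(a)$ exists. Let $I=I(0,k)$, and fix the spins on $I$ in the sums $Z_n^+(I)$ and $Z_n^-(I)$. The two resulting sets of sign changes around $\Lambda_n$ differ exactly by $\{0,\hat k\}$, and the other weights differ only on two bonds. So (\ref{gks}) and Lemma~\ref{lower} give
\[
|V(I)|\le4\beta-\log g_{G_k}(0,\hat k)\le\tau_0k+o(k).
\]
Thus $|\Delta(a)|\le\tau_0$, and $\theta_a$ is well defined.

\medskip
\begin{proof}[Proof of Theorem~\ref{t5}]
We move the junction as in Step 2 of Section~\ref{dobrushin}, now with
\[
X_v=\exp\Bigl\{\beta\sum_t(h_{t-v}-h_t)\sigma_{x_t}\Bigr\},\qquad r(\mu)=\mu(X_1)=\mu\bigl(e^{-\beta(a-b)\sigma_{x_{1/2}}}\bigr).
\]
The resulting maps $S^v$ fix $\mu^{\max}$ and $\mu^{\min}$, and preserve purity, angle and orientation. By Theorem~\ref{t4}(a) they fix every pure state. So, as in (\ref{cocycle}),
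\begin{equation}\label{power}
\mu(X_v)=r(\mu)^v\qquad\text{for all pure $\mu$ and all }v\in\Z.
\end{equation}
Put $\kappa=\varphi^-(b)-\varphi^+(a)$ and $P(\mu)=\log r(\mu)-\kappa$.

\emph{Range of $P$.} Let $v>0$ and $I=I(0,v)$. The function $X_v$ is decreasing, $\rho_I^-\preceq\mu\preceq\rho_I^+$, and
\[
\rho_I^\pm(X_v)=\exp\{\Phi_b^\pm(v)-\Phi_a^\pm(v)\}.
\]
Letting $v\to\infty$ in (\ref{power}), we get
\begin{equation}\label{range}
\Delta(b)\le P(\mu^{\max})\le P(\mu^{\min})\le\Delta(a).
\end{equation}
Hence $\theta_b\le\theta_a$. If equality holds, then $\mu^{\max}=\mu^{\min}$ by Lemma~\ref{rigid}. Assume from now on that $\theta_b<\theta_a$.

\emph{Upright interfaces.} Here $\Delta_+=\Delta(a)$ and $\Delta_-=\Delta(b)$. By Theorem~\ref{t4}, each $\theta\in(\theta_b,\theta_a)$ carries exactly one pure state $\mu_h^\theta$ with an upright interface. Let primes refer to the shifted field $h'_t=h_{t-v}$. By (\ref{limit}), $\mu_h^\theta(X_v)=\lim_L\Xi_L'/\Xi_L$. Lemma~\ref{contact} and (\ref{crit}) give
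\[
\Xi_L\le Ce^{F_L(0)},\qquad\Xi'_L\ge c\,e^{p(\theta)v+F_L'(v)}.
\]
By Lemma~\ref{additive}, uniformly in $L\ge|v|$,
\[
F'_L(v)-F_L(0)=\Phi_b^-(L+v)-\Phi_b^-(L)+\Phi_a^+(L-v)-\Phi_a^+(L)=\kappa v+o(|v|).
\]
So (\ref{power}) gives $v\,P(\mu_h^\theta)\ge v\,p(\theta)-o(|v|)$ as $v\to\pm\infty$. This means that $P(\mu_h^\theta)=p(\theta)$.

As $\theta\uparrow\theta_a$, the states $\mu_h^\theta$ decrease to a Gibbs state with $P=\Delta(a)$. By (\ref{range}) and Lemma~\ref{rigid}, this state is $\mu^{\min}$. By (\ref{order}), any pure state with an upright interface of angle at least $\theta_a$ is then also $\mu^{\min}$. The same argument applies to $\theta_b$ and $\mu^{\max}$.

\emph{Inverted interfaces.} Suppose that a pure state $\mu$ has an inverted interface. By Proposition~\ref{single}(a), the minus cluster bordering it contains infinitely many $x_t$ with $t>0$. For $0\le k<v$, let $E_{k,v}$ be the event that this cluster contains both extreme sites of $I=I(k,v)$. For some $k$ we have $\sum_v\mu(E_{k,v})=\infty$, so $\mu(E_{k,v})\ge v^{-2}$ for infinitely many $v$.

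On $E_{k,v}$ the plus clusters meeting $I$ are finite and avoid $W\setminus I$. Apply (\ref{shield}), with all signs reversed, to the decreasing function $X_v/X_k$. For these $v$ it gives
\[
\mu(X_v/X_k)\ge v^{-2}\rho_I^-(X_v/X_k)=v^{-2}\exp\{\Phi_b^-(v-k)-\Phi_a^-(v-k)\}.
\]
Since $X_k$ is bounded below, (\ref{power}) yields $P(\mu)\ge\Delta(a)$. The same argument on the lower half of the wall, with the plus cluster and $v\to-\infty$, yields $-\log r(\mu)\ge\varphi^+(a)-\varphi^+(b)$, that is, $P(\mu)\le\Delta(b)$. This contradicts $\Delta(b)<\Delta(a)$.

So no pure state has an inverted interface, and by Theorem~\ref{t4}(a) the list is complete.
\end{proof}

\end{document}
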